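\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem*{quest*}{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Rd}{\mathbf{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{Brittle points and direct images in the fppf topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

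\begin{document}

\begin{abstract}
We show that the direct image of abelian fppf sheaves along a separated morphism of finite presentation is exact only when the morphism is finite étale, and that otherwise none of its higher derived functors vanishes. For closed immersions this answers a question of de Jong. We adapt Deligne's method of improving points, in the form given by Di Liberti and Rogers, to show that the fppf topos has enough \emph{brittle} points: fppf-local rings with no fppf-local quotient by a nonzero finitely generated ideal. The new improvement comes from an explicit algebra of rank four.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection*{The landscape}

A sheaf on a closed subscheme ought to have the same cohomology as its direct image on the ambient scheme. Arguments by dévissage rely on this constantly, and for most of the topologies in daily use it is guaranteed by the following result.

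\begin{thm*}[{\cite[Étale Cohomology, ``Big sites and pushforward'']{Stacks}}]
Let $i\colon Z\to X$ be a closed immersion. The direct image $i_*$ is exact on abelian sheaves on the big étale, smooth and syntomic sites.
\end{thm*}

A cover of $Z$ in one of these topologies is locally a complete intersection, and lifting its equations produces a cover of $X$. For a general flat cover, lifting the equations destroys flatness. This does not decide the matter for the fppf topology, because exactness asks for less: a cover of $Z$ only needs to be \emph{dominated} by one that lifts.

\begin{quest*}[de Jong, \cite{dJ}]
If $i\colon Z\to X$ is a closed immersion, is $i_*$ exact on abelian sheaves on the big fppf site?
\end{quest*}

De Jong expected a negative answer and asked for an example. To our knowledge none has been published.

\subsection*{Recent developments}

Progress on questions of this kind has come from the study of points. By Deligne's theorem \cite[VI, 9.0]{SGA4}, the topoi of algebraic geometry have enough points. These correspond to local rings of special types, and exactness of $i_*$ follows when the relevant type is stable under quotients. Gabber and Kelly carried out this programme for many topologies.

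\begin{thm*}[Gabber and Kelly, \cite{GK}]
For separated schemes of finite type over a separated noetherian base, direct image along a closed immersion is exact in the rh, cdh, ldh, eh and h topologies. It need not be exact in the qfh topology.
\end{thm*}

Their proofs rest on a concrete description of the local rings, and the fppf topology is missing from their list of descriptions. Its local rings, the \emph{fppf-local} rings, were studied at the same time by Schröer \cite{Sch}, who constructed them by transfinite induction.

Di Liberti and Rogers \cite{DLR} have since isolated the mechanism of Deligne's proof. An \emph{improvement} of a point solves one lifting problem while keeping two chosen elements distinct, and a transfinite sequence of improvements solves all of them. This suggests a way around the missing description. We can build the point that we need, preserving along the way a \emph{reason} why its quotients are not points.

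\subsection*{Our contribution and plan of the paper}

Section~\ref{sec:covers} recalls fppf-local rings and introduces an algebra $\Qcal$ which is free of rank four over $\Zbb[a,b,u,v]/(ab)$.

Section~\ref{sec:improve} is the heart of the paper. We first show that the cover defined by $\Qcal$ is not dominated by any cover that lifts.

\begin{thm*}[\ref{cor:explicit}]
If $R$ is a flat $\Zbb[a,b,u,v]$-algebra with $(a,b,u,v)R\neq R$, there is no homomorphism of $\Zbb[a,b,u,v]$-algebras $\Qcal\to R/abR$.
\end{thm*}

This obstruction can be attached to any nonzero finitely generated proper ideal, and it survives all later improvements. We call an fppf-local ring \emph{brittle} if none of its quotients by such an ideal is fppf-local.

\begin{thm*}[\ref{thm:core} and \ref{cor:enough}]
Every local ring can be improved to a brittle one, and the fppf topos has enough brittle points.
\end{thm*}

Section~\ref{sec:images} converts brittle points into cohomology classes of every degree.

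\begin{thm*}[\ref{thm:nonetale}]
Let $f\colon Y\to X$ be a morphism of finite presentation which is not étale, and let $\Lambda$ be a nonzero ring. There is an fppf sheaf of $\Lambda$-modules $F$ on $Y$ with $\Rd^qf_*F\neq0$ for all $q\geq1$.
\end{thm*}

The answer to de Jong's question is therefore negative for \emph{every} closed immersion of noetherian schemes that is not open, for instance $\Spec\mathbb{F}_p\to\Spec\Zbb$ or the origin of a line. Section~\ref{sec:complete} treats étale morphisms and completes the classification.

\begin{thm*}[\ref{thm:main}]
For a separated morphism of finite presentation, the fppf direct image is exact if and only if one of its higher derived functors vanishes, if and only if the morphism is finite étale.
\end{thm*}

\section{Points and covers}\label{sec:covers}

This section fixes the setting and introduces the cover on which everything else depends.

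\subsection{Definitions}

\begin{para}[Conventions]
Sheaves on a scheme are sheaves on its big fppf site, and cohomology is fppf cohomology unless we say otherwise. The site may be that of \cite{Stacks} or its subcategory of schemes locally of finite presentation over the base; the proofs apply to both. For $f\colon Y\to X$ and an $X$-scheme $T$ we put $Y_T=Y\times_XT$. Thus $\Rd^qf_*F$ is the sheaf associated with $T\mapsto H^q(Y_T,F)$.

We use the standard limit theorems \cite[8.8.2, 8.10.5, 11.2.6]{EGA}: schemes of finite presentation, morphisms between them, flatness and surjectivity all descend to a finite stage of a filtered colimit of rings.
\end{para}

\begin{defn}[fppf-local rings, \cite{GK,Sch}]
A local ring $R$ is \textbf{fppf-local} if every faithfully flat $R$-algebra of finite presentation admits an $R$-algebra homomorphism to $R$.
\end{defn}

\begin{lem}[Lifting along covers]\label{lem:lift}
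Let $R$ be fppf-local. Then $R$ is henselian with algebraically closed residue field. If $\{T_i\to T\}$ is an fppf covering, every morphism $\Spec R\to T$ factors through some $T_i$.
\end{lem}
\begin{proof}
A monic polynomial of positive degree defines a nonzero finite free algebra, so it has a root in $R$. Hence monic polynomials split into linear factors, which gives the first claim. For the second, choose an affine open of some $T_i\times_T\Spec R$ that meets the closed fibre. It is faithfully flat and of finite presentation over $R$, so it has a section.
\end{proof}

\begin{para}[Finite free refinements]\label{para:refine}
We shall use the following consequence of \cite[17.16.2, 18.5.11]{EGA}. If $S$ is a henselian local ring, then some member of any fppf covering of $\Spec S$ has a point with values in a finite free local $S$-algebra.
\end{para}

\subsection{A quartic algebra}

\begin{defn}[The algebra $\Qcal$]\label{defn:Q}
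Consider the following elements of $\Zbb[a,b,u,v][e,g,h]$:
\begin{align*}
E_1&=e^2-u(g+b), & E_2&=eg-uh+ae, & E_3&=g^2-uv+ag,\\
E_4&=eh-uv-bg, & E_5&=gh-ve, & E_6&=h^2-v(g+a+b).
\end{align*}
We write $\Qcal$ for the quotient of this polynomial ring by $ab,E_1,\dots,E_6$.
\end{defn}

\begin{lem}[Freeness]\label{lem:free}
The algebra $\Qcal$ is free over $\Zbb[a,b,u,v]/(ab)$, with basis $1,e,g,h$.
\end{lem}
\begin{proof}
The equations $E_i=0$ define a commutative unital multiplication on the free module with this basis, and it suffices to show that it is associative. Only triple products involving at least two of the letters $e,g,h$ need checking. Modulo $ab$, every way of multiplying out such a product gives the value listed here:
\begin{align*}
e^2g&=u(uv+bg-ag), & e^2h&=u(ve+bh), & eg^2&=uve-a(uh-ae),\\
eh^2&=v(uh+be), & g^2h&=v(uh-ae), & gh^2&=v(uv+bg),\\
egh&=uv(g+b). &&&&\qedhere
\end{align*}
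\end{proof}

\begin{para}[The key identity]
Associativity does fail if we do not impose $ab=0$. We shall use one instance of this failure, the polynomial identity
\begin{equation}\label{eq:key}
ab\,g=hE_2-eE_5+uE_6-aE_4-vE_1 .
\end{equation}
Indeed, the five terms on the right are
\begin{gather*}
egh-uh^2+aeh,\qquad -egh+ve^2,\qquad uh^2-uv(g+a+b),\\
-aeh+auv+abg,\qquad -ve^2+uv(g+b).
\end{gather*}
\end{para}

\begin{rem}[Where the equations come from]
Setting $a=b=0$ gives the cone over the rational normal quartic, with
\[(u,e,g,h,v)=(\sigma^4,\sigma^3\tau,\sigma^2\tau^2,\sigma\tau^3,\tau^4).\]
Pinkham \cite{Pin} discovered that the deformation space of this cone has two components. The algebra $\Qcal$ is his family, restricted to one line in each of them. It is thus well known that $\Qcal$ itself does not lift. Our task is to show that the obstruction persists in every algebra that receives a map from it.
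\end{rem}

\section{Improving points}\label{sec:improve}

In \cite{DLR}, the property carried through the induction is an inequality between two elements. Here we must also carry the unsolvability of the equations $E_i=0$ modulo an ideal. We first check that flatness is enough to protect it.

\subsection{A cover which does not lift}

The next lemma is modelled on the relation $\sigma^2\tau^2\notin(\sigma^3,\tau^3)$, a two-dimensional case of Hochster's monomial conjecture \cite{Hoc}. We give a direct proof, which needs no finiteness hypothesis.

\begin{lem}[The middle monomial]\label{lem:monomial}
Let $k$ be a field and $C$ a flat $k[u,v]$-algebra. Suppose that $e,g,h\in C$ satisfy
\[e^2=ug,\qquad eg=uh,\qquad g^2=uv,\qquad gh=ve,\qquad h^2=vg.\]
If $g\in(u,e,h,v)$, then $(u,v)C=C$.
\end{lem}
\begin{proof}
By flatness, $u$ is a nonzerodivisor on $C$ and on $C/vC$, and $v$ is a nonzerodivisor on $C/uC$. Write $g=\alpha u+\beta e+\gamma h+\delta v$. Multiplying by $g$ gives
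\[u(v-\alpha g-\beta h)=v(\gamma e+\delta g).\]
Hence $\gamma e+\delta g=uw$ for some $w\in C$. Cancelling $u$, we find $\alpha g+\beta h=v(1-w)$.

Modulo $v$, the elements $g$ and $e$ are nilpotent. So $uw$ is nilpotent modulo $v$, and therefore so is $w$. Modulo $u$, the elements $g$ and $h$ are nilpotent, and the same reasoning applies to $1-w$. Thus $w$ and $1-w$ are both nilpotent in $C/(u,v)$, which must be the zero ring.
\end{proof}

\begin{para}[Attaching the obstruction to an ideal]\label{para:sharp}
Let $(A,\m,k)$ be a local ring and $I\subseteq\m$ a nonzero finitely generated ideal. By Nakayama's lemma we may choose $s\in I\smallsetminus\m I$. Put
\[A'=A[a,b,u,v]/(ab-s),\qquad A^\sharp=A'_{(\m,a,b,u,v)}.\]
The ring $A'$ is free over $A[u,v]$, with basis $1$, $a^i$, $b^j$ for $i,j\geq1$. In particular it is flat and of finite presentation over $A$. For any $A^\sharp$-algebra $R$ we have $ab=0$ in $R/IR$, so $\Qcal$ defines a free $R/IR$-algebra of rank four.
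\end{para}

\begin{prop}[The obstruction survives flat extensions]\label{prop:obstruction}
In the situation of \ref{para:sharp}, let $A^\sharp\to R$ be a flat local homomorphism of local rings. Then the equations $E_1=\dots=E_6=0$ have no solution in $R/IR$. In particular, $R/IR$ is not fppf-local.
\end{prop}
\begin{proof}
Let $C=R/(\m,a,b)R$. This ring is flat over $A'/(\m,a,b)=k[u,v]$, and $(u,v)C\neq C$.

Choose an $A$-linear map $\ell\colon I\to k$ with $\ell(s)=1$. Since $R$ is flat over $A$, we have $IR=I\otimes_AR$. We therefore obtain an $R$-linear map
\[\lambda\colon IR\to C,\qquad i\otimes r\mapsto\ell(i)\,\bar r,\]
with $\lambda(s)=1$.

Suppose that $e,g,h\in R$ are such that every $E_i$ lies in $IR$. Since $IR\subseteq\m R$, their images in $C$ satisfy the relations of Lemma~\ref{lem:monomial}. Now apply $\lambda$ to \eqref{eq:key}, remembering that $ab=s$ in $R$ and $a=0$ in $C$. We get
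\[g=h\,\lambda(E_2)-e\,\lambda(E_5)+u\,\lambda(E_6)-v\,\lambda(E_1)\quad\text{in }C.\]
The lemma gives $(u,v)C=C$, a contradiction. The last assertion follows from Lemma~\ref{lem:free}.
\end{proof}

\begin{cor}[An explicit example]\label{cor:explicit}
If $R$ is a flat $\Zbb[a,b,u,v]$-algebra with $(a,b,u,v)R\neq R$, there is no homomorphism of $\Zbb[a,b,u,v]$-algebras $\Qcal\to R/abR$.
\end{cor}
\begin{proof}
Localize $R$ at a prime containing $a,b,u,v$. Map $\Zbb[s]$ to $R$ by $s\mapsto ab$, let $A$ be its localization at the preimage of the maximal ideal, and take $I=(s)$. Then $A^\sharp$ is a local ring of $\Zbb[a,b,u,v]$, and $A^\sharp\to R$ is flat and local. Proposition~\ref{prop:obstruction} applies.
\end{proof}

\begin{rem}[Rank four is optimal]
Over a local ring, every free algebra of rank two or three lifts along any surjection of local rings. This is because its multiplication table, in a basis starting with $1$, is a point of an affine space \cite{Poo}.
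\end{rem}

\subsection{Brittle points}

\begin{defn}[Improvement]
Let $(A,\m)$ be a local ring. An \textbf{elementary improvement} of $A$ is a map $A\to B_\q$, where $B$ is a flat $A$-algebra of finite presentation and $\q$ is a prime above $\m$. An \textbf{improvement} is a transfinite composite of elementary improvements, with colimits taken at limit stages.
\end{defn}

Every improvement is a flat local homomorphism, hence faithfully flat. The map $A\to A^\sharp$ of \ref{para:sharp} is an elementary improvement.

\begin{defn}[Brittle rings]
A local ring $R$ is \textbf{brittle} if it is fppf-local, but $R/I$ is not fppf-local for any nonzero finitely generated proper ideal $I$.
\end{defn}

\begin{thm}[Core theorem]\label{thm:core}
Every local ring has a brittle improvement.
\end{thm}
\begin{proof}
Let $A$ be a local ring. A \emph{datum} for $A$ is either a faithfully flat $A$-algebra $B$ of finite presentation, taken up to isomorphism, or a nonzero finitely generated proper ideal $I$. Well-order the set of data, and define improvements $A_\alpha$ of $A_0=A$ by induction.
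\begin{itemize}
\item If the $\alpha$th datum is an algebra $B$, let $A_{\alpha+1}$ be the localization of $B\otimes_AA_\alpha$ at a prime above the maximal ideal of $A_\alpha$.
\item If it is an ideal $I$, then $IA_\alpha$ is nonzero by faithful flatness, and it is proper. Let $A_{\alpha+1}=A_\alpha^\sharp$, formed with respect to $IA_\alpha$.
\item At a limit ordinal, take the colimit.
\end{itemize}
Call the resulting ring $A^{(1)}$. It has data of its own, so we repeat the construction to obtain $A^{(2)},A^{(3)},\dots$, and we put $R=\colim_nA^{(n)}$. This is an improvement of $A$ and of every intermediate ring.

A faithfully flat $R$-algebra of finite presentation has the form $B\otimes_{A^{(n)}}R$ for some datum $B$ of some $A^{(n)}$. By construction there is an $A^{(n)}$-algebra map $B\to A^{(n+1)}\to R$. So $R$ is fppf-local.

A nonzero finitely generated proper ideal of $R$ has the form $IR$ for some datum $I$ of some $A^{(n)}$. At the step which treats $I$, we formed a ring $A_\alpha^\sharp$, and the map $A_\alpha^\sharp\to R$ is flat and local. By Proposition~\ref{prop:obstruction}, $R/IR$ is not fppf-local.
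\end{proof}

\begin{rem}[Deligne's scheme]
The double induction is that of Deligne, as presented in the core theorem of \cite{DLR}. With data of the first kind only, it is essentially Schröer's construction of fppf-local rings \cite{Sch}. What we have added is the second kind of datum. The two kinds can be interleaved because splitting a cover never undoes an obstruction.
\end{rem}

Fix a ring $A_0$, and consider sheaves on the fppf site of finitely presented $A_0$-algebras. We extend such a sheaf $F$ to all $A_0$-algebras by filtered colimits. For $R$ fppf-local, Lemma~\ref{lem:lift} shows that $F\mapsto F(R)$ is a point of this topos, as in \cite{GK}.

\begin{cor}[Enough brittle points]\label{cor:enough}
The points defined by brittle $A_0$-algebras are jointly conservative.
\end{cor}
\begin{proof}
It suffices to separate any two distinct sections $x,y$ of a sheaf $F$. They have distinct germs at some prime, so they are distinct in $F(A)$ for some local ring $A$.

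Suppose that they became equal in $F(B_\q)$ for an elementary improvement. They would then be equal in $F(B[1/c])$ for some $c\notin\q$. The algebra $B[1/c]$ is faithfully flat and of finite presentation over $A$. Descending it to a finitely presented $A_0$-algebra and using the sheaf condition, we would get $x=y$ in $F(A)$.

Thus elementary improvements keep $x$ and $y$ distinct, and so do filtered colimits. They remain distinct in $F(R)$ for a brittle improvement $R$ of $A$.
\end{proof}

A single brittle ring is enough to test all morphisms.

\begin{lem}[Brittle points detect étaleness]\label{lem:detect}
Let $R$ be brittle, let $Y\to\Spec R$ be of finite presentation, and let $y$ be a closed point of the closed fibre. The strict henselization $O$ of $\Ocal_{Y,y}$ is fppf-local if and only if $Y\to\Spec R$ is étale at $y$.
\end{lem}
\begin{proof}
Let $\m$ be the maximal ideal of $R$. By Lemma~\ref{lem:lift}, the residue field of $y$ is $R/\m$. If the morphism is étale at $y$, then $O=R$.

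Suppose that it is not étale at $y$, and let $\n$ be the maximal ideal of the noetherian local ring $O/\m O$. If $\n\neq0$, choose $z\in O$ lifting an element of $\n\smallsetminus\n^2$. Then $z$ is not a square, so $O$ is not fppf-local.

If $\n=0$, the morphism is unramified at $y$. Since $R$ is henselian, $y$ has an open neighbourhood of the form $\Spec R/I$ \cite[18.5.11]{EGA}, and $O=R/I$. The ideal $I$ is finitely generated by finite presentation, and it is nonzero since the morphism is not étale at $y$. So $O$ is not fppf-local, by brittleness.
\end{proof}

\section{From points to direct images}\label{sec:images}

Lemma~\ref{lem:detect} supplies a cover with no section. We now show that such a cover gives nonzero cohomology classes in all degrees. Fix a scheme $Y$ and a nonzero ring $\Lambda$.

\subsection{Free sheaves}

For a $Y$-scheme $Z$ locally of finite presentation, let $\Lambda[Z]$ be the fppf sheaf associated with $U\mapsto\Lambda^{(\Hom_Y(U,Z))}$. Here $\Lambda^{(M)}$ denotes the free module on a set $M$.

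\begin{para}[Cohomology at a strict local ring]\label{para:ss}
By a \textbf{strict local ring} we mean the strict henselization $S$ of an object $U$ of the site at a geometric point. We put
\[H^p(S,F)=\colim_{U'}H^p(U',F),\]
where $U'$ runs over the étale neighbourhoods of the point. These functors have long exact sequences. We write $Z(S)=\Hom_Y(\Spec S,Z)$.

Let $S'$ be a finite free local $S$-algebra, and let $S^n$ be its $(n+1)$st tensor power over $S$. The residue extension of $S\to S'$ is purely inseparable, so each $S^n$ is local and strictly henselian. After shrinking $U$, the algebra $S'$ spreads out to a finite locally free cover of $U$. Then $S^n$ is the strict local ring of the $(n+1)$st fibre power of this cover. Passing to the colimit over $U'$ in the \v{C}ech spectral sequences gives
\begin{equation}\label{eq:ss}
E_1^{n,p}=H^p(S^n,F)\Longrightarrow H^{n+p}(S,F).
\end{equation}
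\end{para}

\begin{lem}[A contraction]\label{lem:contract}
With $S^n$ as above, the augmented \v{C}ech complex
\[0\to\Lambda^{(Z(S))}\to\Lambda^{(Z(S^0))}\to\Lambda^{(Z(S^1))}\to\cdots\]
is exact.
\end{lem}
\begin{proof}
Put $M^n=Z(S^n)$ and $M^{-1}=Z(S)$. This is an augmented cosimplicial set, with cofaces $d^i$ and codegeneracies $s^j$. By flat descent the cofaces are injective, and $M^{-1}$ is the equalizer of $M^0\rightrightarrows M^1$.

Let $m\in M^n$ and $0\leq i\leq n$. We claim that $d^{i+1}m$ lies in the image of $d^0$ if and only if $m$ does. One direction follows from $d^{i+1}d^0=d^0d^i$. For the other, suppose that $d^{i+1}m=d^0m'$. If $n=0$, applying $s^0$ gives $m=m'$, so $m$ lies in the equalizer. If $n\geq1$, applying $s^j$ with $j=\max(i,1)$ gives $m=d^0s^{j-1}m'$.

Define linear maps $\eta\colon\Lambda^{(M^n)}\to\Lambda^{(M^{n-1})}$ by $\eta(d^0m)=m$, and by $\eta=0$ on basis elements outside the image of $d^0$. Then $\eta d^0=\mathrm{id}$, and the claim gives $\eta d^{i+1}=d^i\eta$. Hence $\eta$ is a contracting homotopy.
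\end{proof}

The next proof follows the pattern of Grothendieck's comparison of flat and étale cohomology for smooth groups \cite[\S11]{Br}.

\begin{prop}[Free sheaves are locally acyclic]\label{prop:acyclic}
For every strict local ring $S$, we have $H^0(S,\Lambda[Z])=\Lambda^{(Z(S))}$ and $H^p(S,\Lambda[Z])=0$ for $p>0$.
\end{prop}
\begin{proof}
Consider the natural map $\theta_S\colon\Lambda^{(Z(S))}\to H^0(S,\Lambda[Z])$. An element of its kernel vanishes in the free presheaf on some cover. By \ref{para:refine}, it vanishes in $\Lambda^{(Z(S'))}$ for some finite free local $S'$. It is therefore zero by Lemma~\ref{lem:contract}. So $\theta_S$ is injective for all $S$.

Similarly, an element of $H^0(S,\Lambda[Z])$ becomes equal to $\theta_{S'}(c)$ over some $S'$. Since $\theta_{S^1}$ is injective, $c$ is a \v{C}ech cocycle, so it comes from $\Lambda^{(Z(S))}$ by Lemma~\ref{lem:contract}. The restriction $H^0(S,\Lambda[Z])\to H^0(S',\Lambda[Z])$ is injective, so $\theta_S$ is surjective.

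Now let $p>0$, and assume the vanishing for all strict local rings in degrees strictly between $0$ and $p$. A class in $H^p(S,\Lambda[Z])$ dies on some cover, hence over some $S'$. In \eqref{eq:ss}, the rows strictly between $0$ and $p$ vanish. Row $0$ is exact in positive degrees by Lemma~\ref{lem:contract}. So $H^p(S,\Lambda[Z])\to H^p(S',\Lambda[Z])$ is injective, and the class is zero.
\end{proof}

\begin{para}[The classes of a cover]\label{para:classes}
Let $V\to W$ be a faithfully flat morphism of finite presentation, where $W$ is locally of finite presentation over $Y$. Let $C_n$ be the free sheaf on the $(n+1)$st fibre power of $V$ over $W$. The complex
\[\cdots\to C_1\to C_0\to\Lambda[W]\to0\]
is exact, since $V\to W$ is an epimorphism of sheaves. We cut it into short exact sequences
\[0\to F_{q+1}\to C_q\to F_q\to0,\qquad F_0=\Lambda[W].\]
A $Y$-morphism $w\colon U\to W$ defines a section of $F_0$ over $U$. Applying $q$ connecting maps to it gives a class $\epsilon_q(w)\in H^q(U,F_q)$, which is compatible with pullback in $U$.
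\end{para}

\begin{cor}[One missing section is seen in every degree]\label{cor:classes}
Suppose that $U$ has a strict local ring $S$ such that $w\in W(S)$ does not lift to $V(S)$. Then $\epsilon_q(w)\neq0$ for all $q\geq1$.
\end{cor}
\begin{proof}
We check this in $H^q(S,F_q)$, using Proposition~\ref{prop:acyclic}. The basis element $w$ of $\Lambda^{(W(S))}$ is not in the image of $\Lambda^{(V(S))}$, so $\epsilon_1(w)\neq0$. For $q\geq1$ we have $H^q(S,C_q)=0$, so the connecting map $H^q(S,F_q)\to H^{q+1}(S,F_{q+1})$ is injective.
\end{proof}

\begin{rem}[The case of a field]
For an imperfect separably closed field, this corollary shows that the flat cohomological dimension is infinite. That phenomenon goes back to Shatz \cite{Sha}.
\end{rem}

\subsection{Morphisms which are not étale}

\begin{thm}\label{thm:nonetale}
Let $f\colon Y\to X$ be a morphism of finite presentation which is not étale. There is a sheaf of $\Lambda$-modules $F$ on $Y$ with $\Rd^qf_*F\neq0$ for all $q\geq1$.
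\end{thm}
\begin{proof}
Choose a point of $Y$ at which $f$ is not étale, and let $x$ be its image. By Theorem~\ref{thm:core}, the ring $\Ocal_{X,x}$ has a brittle improvement $R$. The étale locus commutes with flat base change \cite[17.7.4]{EGA}. So the closed set where $Y_R\to\Spec R$ is not étale meets the closed fibre, and it contains a closed point $y$ of that fibre. Let $O$ be the strict henselization of $Y_R$ at $y$. By Lemma~\ref{lem:detect}, there is a faithfully flat $O$-algebra $B$ of finite presentation with no $O$-algebra map to $O$.

We turn $B$ into a cover of $Y_R$. Spread it out to a flat morphism of finite presentation $V_1\to U_1$ of affine schemes, where $U_1$ is an étale neighbourhood of $y$ with only one point above $y$. The residue field of $y$ is algebraically closed, so $\Spec O\to Y_R$ has only one lift to $U_1$. Hence it has no lift to $V_1$.

The image of $V_1$ in $Y_R$ is open and contains $y$. Since $y$ is closed in $Y_R$, the complement of this image is covered by finitely many affine opens which do not contain $y$. Let $V_R$ be the disjoint union of $V_1$ and these opens. Then $V_R\to Y_R$ is faithfully flat and of finite presentation, and $\Spec O\to Y_R$ does not lift to it.

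Now $\Spec R$ is a cofiltered limit of affine schemes $T$ of finite presentation over an affine neighbourhood of $x$. For one such $T$, our cover descends to a faithfully flat morphism of finite presentation $V\to Y_T$. Apply \ref{para:classes} with $W=Y_T$. We obtain sheaves $F_q$ on $Y$ and classes
\[\epsilon_q=\epsilon_q(\mathrm{id})\in H^q(Y_T,F_q).\]

We claim that $\epsilon_q$ has nonzero image in $(\Rd^qf_*F_q)(T)$ for every $q\geq1$. Let $\{T_i\to T\}$ be any fppf covering. By Lemma~\ref{lem:lift}, the map $\Spec R\to T$ factors through some $T_i$. The resulting map $\Spec O\to Y_{T_i}$ factors through a strict local ring $S$ of $Y_{T_i}$, because $O$ is strictly henselian. Since $\Spec O\to Y_T$ does not lift to $V$, neither does $\Spec S\to Y_T$. By Corollary~\ref{cor:classes}, the restriction of $\epsilon_q$ to $Y_{T_i}$ is nonzero. This proves the claim.

Finally, take $F=\bigoplus_{q\geq1}F_q$, which has each $F_q$ as a direct summand.
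\end{proof}

\begin{cor}[De Jong's question]\label{cor:dejong}
Let $i\colon Z\to X$ be a closed immersion of finite presentation. Then $i_*$ is exact on abelian fppf sheaves if and only if $i$ is an open immersion.
\end{cor}
\begin{proof}
An étale closed immersion is open, so Theorem~\ref{thm:nonetale} gives one direction. If $i$ is open and closed, then $i_*F$ is $F$ over $Z$ and zero over the complement, so $i_*$ is exact.
\end{proof}

\section{Completing the classification}\label{sec:complete}

\subsection{Étale morphisms}

For étale morphisms, Lemma~\ref{lem:detect} produces no obstruction. There is a different one, of a combinatorial nature, and the constant sheaf $\Qbb$ already detects it. We need three standard facts about this sheaf.
\begin{itemize}
\item Its étale and fppf cohomology agree. This is also the case $Z=Y$ of Proposition~\ref{prop:acyclic}.
\item Its étale cohomology on the spectrum of a normal domain is $\Qbb$, concentrated in degree zero. See \cite[2.1]{Den} for the noetherian case; the general case follows by writing the ring as a filtered union of normal noetherian domains.
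\item Pullback along a finite free morphism of positive rank is injective on its étale cohomology, thanks to the trace \cite[XVII, 6.2.3]{SGA4}.
\end{itemize}

\begin{prop}[A sphere in the generic fibre]\label{prop:etale}
Let $f\colon Y\to X$ be separated, étale and of finite presentation, but not finite. Then $\Rd^qf_*\Qbb\neq0$ for all $q\geq1$.
\end{prop}
\begin{proof}
The morphism $f$ is quasi-finite, so it is not proper. By the valuative criterion, there is a valuation ring $D$ over $X$ and a section of $Y_D\to\Spec D$ over the generic point which does not extend to $\Spec D$.

The scheme $Y_D$ is normal with finitely many irreducible components, so the component containing this section is open and closed. It is étale, separated and birational over $\Spec D$, hence an open subscheme of $\Spec D$. Being quasi-compact and missing the closed point, it equals $\Spec D[1/t]$ for some nonzero $t\in\m_D$. By a limit argument, $\Spec D\to X$ factors through some $\Spec A$, of finite presentation over an affine open of $X$, such that $t$ comes from $A$ and $\Spec A[1/t]$ is open and closed in $Y_A$.

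Fix $q\geq1$ and put
\[T=\Spec A[z_0,\dots,z_{q+1}]\big/\big(z_0+\dots+z_{q+1}-t,\ z_0z_1\cdots z_{q+1}\big).\]
Then $T[1/t]$ is open and closed in $Y_T$. For a nonempty subset $J\subseteq\{0,\dots,q+1\}$, let $T_J\subseteq T[1/t]$ be the closed subscheme where $z_j=0$ for all $j\in J$. The $T_{\{j\}}$ cover $T[1/t]$, and their total intersection is empty. We therefore have an exact sequence of étale sheaves on $T[1/t]$,
\begin{equation}\label{eq:sphere}
0\to\Qbb\to\bigoplus_{|J|=1}\Qbb_{T_J}\to\dots\to\bigoplus_{|J|=q+1}\Qbb_{T_J}\to0 .
\end{equation}
Take the section of the last term which is $1$ on one summand and $0$ on the others. Its iterated boundary is a class $\xi\in H^q(T[1/t],\Qbb)$, and this group is a direct summand of $H^q(Y_T,\Qbb)$.

Let $S$ be the strict henselization of $T\times_AD$ at the point $(\m_D,z_0,\dots,z_{q+1})$. For $1\leq|J|\leq q+1$, the ring $S/(z_j:j\in J)$ is a strict henselization of a polynomial ring over $D$. It is thus a normal domain in which $t\neq0$. So after pulling \eqref{eq:sphere} back to $\Spec S[1/t]$, each $\Qbb_{T_J}$ is acyclic with global sections $\Qbb$. The cohomology of $\Spec S[1/t]$ is then computed by the simplicial cochain complex of the boundary of a $(q+1)$-simplex. The class $\xi$ corresponds to a generator of its $q$th cohomology, so $\xi$ is nonzero on $\Spec S[1/t]$.

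Suppose that $\xi$ died on an fppf covering of $T$. By \ref{para:refine}, it would die on $\Spec S'[1/t]$ for some finite free local $S$-algebra $S'$. This contradicts the injectivity given by the trace. Hence $\xi$ defines a nonzero section of $\Rd^qf_*\Qbb$.
\end{proof}

\subsection{Zooming out: the direct image of a slice}

The big fppf topos of $Y$ is the slice of that of $X$ over the object $Y$, and $f_*$ is the dependent product along $Y$. Asking $f_*$ to preserve epimorphisms is thus asking $Y$ to be internally projective. Our results identify these objects among separated schemes of finite presentation.

\begin{thm}[Classification]\label{thm:main}
Let $f\colon Y\to X$ be separated and of finite presentation. The following are equivalent:
\begin{enumerate}
\item $f$ is finite étale;
\item $f_*$ preserves epimorphisms of fppf sheaves of sets;
\item $f_*$ is exact on abelian fppf sheaves;
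\item for some $q\geq1$, the functor $\Rd^qf_*$ is zero on abelian fppf sheaves.
\end{enumerate}
\end{thm}
\begin{proof}
If $f$ is finite étale, then étale locally on $X$ the scheme $Y$ is a finite disjoint union of copies of the base. There $f_*$ is a finite product of sheaves, which gives $(1)\Rightarrow(2)$. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate. If $(4)$ holds, then $f$ is étale by Theorem~\ref{thm:nonetale}, and it is finite by Proposition~\ref{prop:etale}.
\end{proof}

\begin{rem}[Not quite every closed immersion]
Finite presentation enters through the choice of $s\in I\smallsetminus\m I$ in \ref{para:sharp}. Our argument does not treat closed immersions defined by idempotent ideals, such as the closed point of a non-discrete valuation ring of rank one. Note also that the cover we use lives over a base change of $Z$ involving the four parameters $a,b,u,v$. We make no claim about covers of $Z$ itself.
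\end{rem}

\end{document}
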